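\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ka}{{\kappa}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ph}{{\varphi}}

\begin{document}
\title[Spheres and spectra of planar graphs]{Distance spheres and spectra of planar graphs of large degree via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the theorem of Bonnefont, Gol\'enia and Keller on the distance spheres of planar graphs whose degree is at least six outside of the root, or at least seven outside of a finite set. We contract a ball to a point and count the edges inside a cycle of length four. No passage to a triangulation is needed. We also derive the consequences for spanning trees, eigenvalue asymptotics and unique continuation.
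\end{abstract}

\maketitle

\section{Introduction}

Planar graphs of large vertex degree share many geometric and spectral properties with trees. Under assumptions imposed at every vertex, \.Zuk \cite{Z} estimated the norm of the random walk, and Baues and Peyerimhoff \cite{BP1,BP2} described the distance balls and showed that geodesics can be continued. For discreteness of the spectrum and first order eigenvalue asymptotics see \cite{BGK1,G,K1}, and for the absence of finitely supported eigenfunctions see \cite{K2,KLPS}.

Bonnefont, Gol\'enia and Keller \cite{BGK2} allowed the degree assumption to fail on a finite set. Their main geometric theorem says that a vertex far from the root has at most two neighbors in its own sphere and at most two in the preceding one. From it they obtain second order eigenvalue estimates and a unique continuation theorem. Their proof extends the graph to a triangulation, replaces the spheres by a modified family, and cuts the modified spheres into cells. The cells are analyzed by gluing $56$ copies of a subgraph into a closed surface and applying the Gau\ss--Bonnet theorem.

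Here we prove the same theorem from a single inequality. Suppose that a vertex $v$ outside of the ball $B_{n-1}$ has three neighbors in the sphere $S_n$. After $B_{n-1}$ is contracted to a point, one of these neighbors is enclosed by a $4$-cycle through $v$. Two applications of the bound $|E|\le 3|V|-6$ then show that some enclosed vertex has three neighbors in $S_{n-1}$. The count applies to whatever lies inside the cycle. Hence vertices at which geodesics end, which are the reason for the modified spheres and the cells in \cite{BGK2}, need no separate treatment.

We keep one idea of \cite{BGK2}: a defect in one sphere forces a defect in the preceding sphere, and a larger one if $\deg\ge7$. Applying Euler's formula in the first defective layer is also a familiar device, used for regular tessellations by Dvo\v{r}\'ak and Mohar \cite{DM}. Our contribution is the reduction to $4$-cycles and the resulting inequality, Lemma~\ref{l:count}. The applications follow the plan of \cite{BGK2}.

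The rest of this section contains the definitions and statements. Section~\ref{s:count} proves two lemmas on $4$-cycles. The main theorem is proved in Sections~\ref{s:six}--\ref{s:cyclic}. Section~\ref{s:trees} treats spanning trees, and Section~\ref{s:spectral} treats the spectral theory. References to statements of \cite{BGK2} are to its arXiv version.

\subsection{Set up and definitions}
As in \cite{BGK2}, a \emph{planar graph} $G=(V,E)$ in our theorems is infinite, connected and simple, satisfies $2\le\deg<\infty$, and has a locally finite embedding in $\R^2$. Thus a bounded set meets only finitely many edges, and every cycle encloses only finitely many vertices. As usual, we may take the edges to be polygonal arcs.

Fix a root $o\in V$. Let $S_n$ and $B_n$ be the sets of vertices at graph distance exactly $n$ and at most $n$ from $o$. The neighbors of $v\in S_n$ in $S_{n-1}$, $S_n$ and $S_{n+1}$ are called \emph{backward}, \emph{horizontal} and \emph{forward}. Their numbers are $\deg_-(v)$, $\deg_0(v)$ and $\deg_+(v)$. Clearly $\deg_-\ge1$ outside of $o$.

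A finite set $W\subseteq V$ can be \emph{cyclically ordered} if it is the vertex set of a simply closed path in a planar supergraph of $G$. As in \cite{BGK2}, for $|W|\le2$ this path is a single vertex or an edge traversed in both directions.

Besides the Jordan curve theorem, we use two standard facts. First, by Euler's formula, a finite simple graph on $N\ge3$ vertices which can be drawn in the plane has at most $3N-6$ edges. Second, contracting a finite connected set of vertices to one vertex, and discarding loops and repeated edges, again gives a simple graph with a locally finite embedding. Indeed, the drawing has to be changed only near a spanning tree of that set.

\subsection{Geometric results}
The main theorem is \cite[Theorem~1.1]{BGK2}.

\begin{thm}\label{t:main}
Suppose that the planar graph $G$ satisfies one of the conditions
\begin{itemize}
\item[(a)] $\deg\ge6$ on $V\setminus\{o\}$,
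\item[(b)] $\deg\ge7$ at all but finitely many vertices.
\end{itemize}
Then there is $R\ge0$, with $R=0$ in case \textup{(a)}, such that
\[
\deg_0(v)\le2\quad\mbox{and}\quad 1\le\deg_-(v)\le2\qquad\mbox{for all }v\in V\setminus B_R.
\]
Every geodesic from $o$ which leaves $B_R$ extends to an infinite geodesic, and every sphere $S_n$ with $n>R$ can be cyclically ordered.
\end{thm}

It implies the following comparison with a tree, \cite[Theorem~1.2]{BGK2}.

\begin{thm}\label{t:tree}
In the situation of Theorem~\ref{t:main}, there is a spanning tree $T$ of $G$ with the same spheres about $o$ such that $\deg-\deg_T\le4$ outside of $B_R$. In case \textup{(a)} this bound holds everywhere.
\end{thm}

\subsection{Spectral consequences}
Let $\Delta\ph(v)=\sum_{w\sim v}(\ph(v)-\ph(w))$. Inequalities between operators are understood as inequalities between their forms on the space $C_c(V)$ of finitely supported real functions. For $q:V\to\R$ put $q_\pm=\max\{\pm q,0\}$. For $\al\in(0,1)$ we write $q\in K_\al$ if $q_-\le\al(\Delta+q_+)+C$ for some constant $C$. In this case $\Delta+q$ denotes the Friedrichs extension on $\ell^2(V)$. The eigenvalues of an operator with purely discrete spectrum are listed with multiplicity as $\lm_0\le\lm_1\le\cdots$.

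The \emph{curvature} of a vertex is
\[
\ka(v)=1-\frac{\deg(v)}2+\sum_f\frac1{\deg(f)}.
\]
The sum has one term for each of the $\deg(v)$ corners at $v$, and $\deg(f)\in[3,\infty]$ is the degree of the face containing that corner. We only need the consequence
\begin{equation}\label{e:kappa}
\tfrac16\deg-1\le-\ka\le\tfrac12\deg.
\end{equation}
For $g:V\to\R$, we write $g\to\infty$ if all sets $\{g\le c\}$, $c\in\R$, are finite.

\begin{thm}\label{t:asymptotics}
Let $G$ be planar and $q\in K_\al$ with $\al\in(0,1)$. Then $\Delta+q$ has purely discrete spectrum if and only if $-\ka+q_+\to\infty$. Suppose that this holds, that $q\ge0$, and that $G$ satisfies \textup{(a)} or \textup{(b)}. Then there is a constant $C$ such that the numbers $d_n=\lm_n(\deg+q)$ satisfy
\[
|\lm_n(\Delta+q)-d_n|\le2\sqrt{d_n}+C,\qquad n\ge0.
\]
\end{thm}

\begin{rem}
Condition (b) is automatic if $-\ka\to\infty$, so it is no restriction for the Laplacian itself or for bounded $q$. The statement of \cite[Theorem~1.3]{BGK2} has $q$ in place of $q_+$. It also omits the degree condition, although its proof uses that condition. Section~\ref{s:examples} shows that both corrections are needed.
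\end{rem}

A \emph{nearest neighbor operator} acts as $L\ph(v)=a(v,v)\ph(v)+\sum_{w\sim v}a(v,w)\ph(w)$, with complex coefficients such that $a(v,w)\ne0$ for $v\sim w$. Every operator $\Delta+q$ is of this form. By \eqref{e:kappa}, the next statement covers \cite[Theorems~1.5 and~4.2]{BGK2}.

\begin{thm}\label{t:unique}
If the planar graph $G$ satisfies \textup{(b)}, then one ball contains the supports of all finitely supported eigenfunctions of all nearest neighbor operators on $G$. In particular, these eigenfunctions span a space of finite dimension.
\end{thm}

\section{Lemmas on cycles of length four}\label{s:count}

No assumption on the degrees is made in this section. Fix $n\ge1$. Let $H$ be the simple plane graph obtained from $G$ by contracting $B_{n-1}$ to a vertex $p$. The set of neighbors of $p$ is $S_n$, and
\begin{equation}\label{e:degH}
\deg_H(x)=\begin{cases}\deg(x)-\deg_-(x)+1,&x\in S_n,\\ \deg(x),&x\in V\setminus B_n.\end{cases}
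\end{equation}

Let $v\in V\setminus B_{n-1}$ have $k\ge3$ neighbors in $S_n$. These neighbors give $k$ paths of length two from $p$ to $v$, which form a copy of $K_{2,k}$ in $H$. Its unbounded face is bounded by a $4$-cycle
\[
C_v=(p,a,v,b).
\]
Let $X_v$ be the set of vertices of $H$ strictly inside $C_v$. It is finite, and it contains the $k-2$ neighbors of $v$ in $S_n\setminus\{a,b\}$.

\begin{lemma}[Counting Lemma]\label{l:count}
In this situation,
\[
\sum_{x\in X_v\cap S_n}(\deg_-(x)-2)\ \ge\ (k-2)+\sum_{x\in X_v}(\deg(x)-6).
\]
\end{lemma}

\begin{proof}
Write $X=X_v$. Let $e$ be the number of edges of $H$ with both ends in $X$. Let $e_p,e_a,e_v,e_b$ be the numbers of edges from $X$ to $p,a,v,b$. No other edge meets $X$. Take all these edges, the four edges of $C_v$, and an edge $pv$ drawn outside of $C_v$. They form a simple plane graph on $|X|+4$ vertices. Euler's bound for this graph, and for the same graph with $a$ and $b$ deleted, gives
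\begin{align*}
e+e_p+e_v+e_a+e_b+5&\le3|X|+6,\\
e+e_p+e_v+1&\le3|X|.
\end{align*}
Adding the two lines, we obtain
\[
\sum_{x\in X}\deg_H(x)+e_p+e_v\le6|X|.
\]
Now insert \eqref{e:degH}, $e_p=|X\cap S_n|$ and $e_v\ge k-2$.
\end{proof}

In case (b) we will sum this inequality over vertices of the set
\[
A=\{v\in S_{n+1}\mid\deg_-(v)\ge3\}.
\]
For this we need to know that their cycles do not cross.

\begin{lemma}\label{l:nested}
Let $v,w\in A$ be distinct.
\begin{itemize}
\item[(i)] If $w\in X_v$, then $X_w\subsetneq X_v$.
\item[(ii)] If $w\notin X_v$ and $v\notin X_w$, then $X_v\cap X_w=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
The only vertex of $C_v$ in $S_{n+1}$ is $v$, so $w$ lies strictly on one side of $C_v$. Let $(w,u,p)$ be either half of $C_w$. If $u\notin C_v$, then $u$ and the edge $up$ lie on the same side as $w$. If $u\in C_v$, then $up$ is an edge of $C_v$. Hence $C_w$ lies in the closure of the side of $C_v$ containing $w$. This gives (i), and the inclusion is strict because $w\notin X_w$.

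In (ii), it follows that $C_w$ misses the interior of $C_v$. This interior is connected and contains points arbitrarily close to $v$, which lies strictly outside of $C_w$. So the whole interior of $C_v$ lies outside of $C_w$.
\end{proof}

\section{Proofs of the geometric results}\label{s:geometry}

We measure the failure of the bound $\deg_-\le2$ on $S_n$ by the integer
\[
\beta_n=\sum_{x\in S_n}\max\{\deg_-(x)-2,0\},\qquad n\ge1.
\]
If $\deg\ge6$ outside of $B_{n-1}$, then the right hand side in Lemma~\ref{l:count} is positive, while the left hand side is at most $\beta_n$. So if also $\beta_n=0$, no vertex outside of $B_{n-1}$ has three neighbors in $S_n$. That is, whenever $\deg\ge6$ outside of $B_{n-1}$,
\begin{equation}\label{e:step}
\beta_n=0\quad\Longrightarrow\quad\beta_{n+1}=0\ \mbox{ and }\ \deg_0\le2\mbox{ on }S_n.
\end{equation}

\subsection{The case $\deg\ge6$}\label{s:six}
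Since $S_0=\{o\}$, we have $\beta_1=0$. Under (a), induction with \eqref{e:step} gives the degree bounds of Theorem~\ref{t:main} with $R=0$.

\subsection{The case $\deg\ge7$}\label{s:seven}
Assume $\deg\ge7$ outside of $B_r$. We claim that for $n>r$
\begin{equation}\label{e:decrease}
\beta_{n+1}>0\quad\Longrightarrow\quad\beta_n>\beta_{n+1}.
\end{equation}
We use the notation of Section~\ref{s:count}. The assumption means that $A\ne\emptyset$. Put $X=\bigcup_{v\in A}X_v$.

Each $v\in A$ has $\deg_-(v)-2$ backward neighbors in $X_v$. No vertex is counted in this way for two distinct $v,w\in A$. Otherwise $w$ would have a neighbor inside $C_v$, so that $w\in X_v$, and likewise $v\in X_w$, contrary to Lemma~\ref{l:nested}(i). Therefore
\begin{equation}\label{e:middle}
\beta_{n+1}\le|X\cap S_n|.
\end{equation}

If $X_v$ is maximal under inclusion, then $v\notin X$ by Lemma~\ref{l:nested}(i). By (ii), $X$ is therefore the disjoint union of the sets $X_v$ with $v\in A\setminus X$, and there is at least one such $v$. Summing Lemma~\ref{l:count} over these vertices gives
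\begin{equation}\label{e:sum}
\beta_n\ge\sum_{v\in A\setminus X}(\deg_-(v)-2)+\sum_{x\in X}(\deg(x)-6)>|X|\ge\beta_{n+1}.
\end{equation}
This proves \eqref{e:decrease}. As the $\beta_n$ are non-negative integers, there is $R\ge r$ such that $\beta_n=0$ for all $n>R$. By \eqref{e:step}, the degree bounds of Theorem~\ref{t:main} hold outside of $B_R$.

\begin{rem}
One can take $R=r+1+\lfloor\log_{6/5}|S_r|\rfloor$. Indeed, in \eqref{e:sum} the vertices of $X\cap S_n$ contribute at least $\beta_{n+1}$. Each $v\in A$ contributes at least a further $(\deg_-(v)-2)/5$, since $t-6\ge(t-2)/5$ for $t\ge7$. Thus $\beta_n\ge\frac65\beta_{n+1}$ for $n>r$. Moreover, $\beta_{r+1}\le|S_r|$. This is trivial for $r=0$ and otherwise follows from \eqref{e:middle}, which uses no degree assumption. We do not recover the base $2$ given for triangulations in \cite[Theorem~3.1]{BGK2}.
\end{rem}

\subsection{Geodesics and cyclic order}\label{s:cyclic}
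In both cases we now have $\deg_+\ge6-4=2$ outside of $B_R$. So every vertex outside of $B_R$ starts a \emph{forward ray}, an infinite path in which each step goes to a forward neighbor. This is the assertion on geodesics.

Let $n>R$. A forward ray from $x\in S_n$ meets $B_n$ only in $x$ and leaves every bounded set. Hence no cycle with vertices in $B_n\setminus\{x\}$ encloses $x$, and $x$ lies in the unbounded face of the finite connected graph induced on $B_{n-1}$. Let $\gamma$ be the outer boundary of a thin neighborhood of that graph. It is a Jordan curve which crosses each edge between $S_{n-1}$ and $S_n$ once and meets $G$ nowhere else.

If $x\in S_n$ has two backward edges, then they are consecutive along $\gamma$. To see this, complete them to a cycle by a path in $B_{n-1}$. The curve $\gamma$ crosses this cycle exactly twice, so one of the two resulting arcs of $\gamma$ lies inside it. An edge crossing that arc would end in an enclosed vertex of $S_n\setminus\{x\}$, and there is no such vertex.

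Thus $\gamma$ arranges $S_n$ in a cyclic order $x_1,\ldots,x_N$. For each $i$ modulo $N$, go from $x_i$ along its last backward edge to $\gamma$, along $\gamma$ to the next crossing, and along the edge crossed there to $x_{i+1}$. Push this route slightly off the two edges, to the side on which its piece of $\gamma$ lies. The resulting arcs meet $G$ and each other only in their endpoints. Add such an arc as an edge whenever its endpoints are distinct and not yet adjacent. This gives a planar supergraph containing the closed path $(x_1,\ldots,x_N,x_1)$, and completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Spanning trees}\label{s:trees}
The applications use one further observation.

\begin{lemma}\label{l:shared}
In the situation of Theorem~\ref{t:main}, a vertex $u\in S_n$ with $n>R$ has at most two forward neighbors $w$ with $\deg_-(w)=2$.
\end{lemma}

\begin{proof}
Suppose there are three. Contract the connected set $B_n\setminus\{u\}$ to a vertex. This vertex, $u$ and the three neighbors form a copy of $K_{2,3}$. So one of the three is enclosed by the $4$-cycle through the other two. Its forward ray avoids this cycle, a contradiction.
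\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
Delete all horizontal edges and keep exactly one backward edge at each vertex other than $o$. Every such choice gives a spanning tree with the same spheres. For the vertices of $B_{R+1}$ we choose arbitrarily.

For $n>R$, form a multigraph on $S_n$ in which each $w\in S_{n+1}$ with $\deg_-(w)=2$ is regarded as an edge between its two backward neighbors. By Lemma~\ref{l:shared}, its components are paths and cycles. Orient them consistently, and for each such $w$ delete the edge of $G$ from $w$ to its tail. A vertex outside of $B_R$ then loses at most one forward edge, one backward edge and two horizontal edges. The root loses no edge.
\end{proof}

\section{Eigenvalue asymptotics and unique continuation}\label{s:spectral}

\subsection{Discrete spectrum and eigenvalue asymptotics}
We estimate the off-diagonal part of $\Delta$ by orienting edges, as is done for the spectral radius in \cite{DM,H}. For $\ph\in C_c(V)$ write $g(\ph)=\sum_vg(v)\ph(v)^2$, so that
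\[
\langle\ph,\Delta\ph\rangle=\deg(\ph)-2\sum_{\{x,y\}\in E}\ph(x)\ph(y).
\]
Suppose that $E'\subseteq E$ is oriented so that each vertex is the tail of at most $k$ edges. For $\|\ph\|=1$, the Cauchy--Schwarz inequality applied to tails and heads gives
\begin{equation}\label{e:CS}
2\sum_{\{x,y\}\in E'}|\ph(x)\ph(y)|\le2\sqrt{k\deg(\ph)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:asymptotics}]
Every finite subgraph of $G$ has a vertex of degree at most $5$. Removing such vertices successively, we orient the edges within the support of $\ph$ with $k=5$. By \eqref{e:CS}, for all $\eps>0$,
\begin{equation}\label{e:rough}
(1-\eps)\deg-5/\eps\le\Delta.
\end{equation}
We take $\eps=1/2$ and use $\Delta\le2\deg$ and the definition of $K_\al$. This gives a constant $C'$ with
\[
\tfrac{1-\al}2(\deg+q_+)-C'\le\Delta+q\le2(\deg+q_+).
\]
By the min-max principle \cite[Section~XIII.1]{RS}, the spectrum of $\Delta+q$ is purely discrete if and only if $\deg+q_+\to\infty$. By \eqref{e:kappa}, this is equivalent to $-\ka+q_+\to\infty$.

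For the second part, take $T$ from Theorem~\ref{t:tree} and put $C=\max(\deg-\deg_T)<\infty$. Orient $T$ towards $o$ and apply \eqref{e:CS} with $k=1$. On the remaining edges use $2|\ph(x)\ph(y)|\le\ph(x)^2+\ph(y)^2$. For $\|\ph\|=1$ and $t=(\deg+q)(\ph)\ge\deg(\ph)\ge2$, we get
\[
t-2\sqrt t-C\le\langle\ph,(\Delta+q)\ph\rangle\le t+2\sqrt t+C.
\]
Both bounds are continuous and increasing in $t\ge1$. Take the maximum over the unit sphere of an $(n+1)$-dimensional subspace of $C_c(V)$, and then the infimum over these subspaces. Since $C_c(V)$ is a form core for $\Delta+q$ and for $\deg+q$, the min-max principle gives the assertion.
\end{proof}

\subsection{Unique continuation of eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Take $R$ from Section~\ref{s:seven}. Let $L\ph=\lm\ph$ with $\ph\ne0$ finitely supported, and choose $u\in S_n$ in the support with $n$ maximal. If $n>R$, then $\deg_+(u)\ge7-4=3$. By Lemma~\ref{l:shared}, $u$ is the only backward neighbor of some $w\in S_{n+1}$. Then
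\[
0=\lm\ph(w)=L\ph(w)=a(w,u)\ph(u)\ne0,
\]
which is absurd. Hence $\ph$ is supported in $B_R$.
\end{proof}

\subsection{Counter-examples}\label{s:examples}
We finish by justifying the remark after Theorem~\ref{t:asymptotics}.

\begin{eg}[$q_+$ cannot be replaced by $q$]
Let $G$ be planar with $\deg\to\infty$, and let $q=-\deg/2$. By \eqref{e:rough} with $\eps=1/3$, we have $q\in K_{3/4}$. The spectrum of $\Delta+q$ is purely discrete by Theorem~\ref{t:asymptotics}, but $-\ka+q\le0$ by \eqref{e:kappa}.
\end{eg}

\begin{eg}[The degree condition cannot be omitted]
We use finite graphs constructed in \cite{DM}. For even $m$, let $\Gamma_m$ have layers $W_0,\ldots,W_3$ with $|W_0|=2$. For $i=0,1,2$, split $W_i$ into pairs and give each pair $m$ new common neighbors. The new vertices form $W_{i+1}$. For $i\ge1$, each pair is chosen to consist of consecutive common neighbors of a pair in $W_{i-1}$, and its new neighbors are drawn in the quadrangle between them. Then $\Gamma_m$ is a plane graph with degrees at most $m+2$, and $W_0$ lies on its outer face. On the normalized indicator functions of the layers, its adjacency matrix acts as $\sqrt{2m}$ times that of a path with four vertices. So it has the eigenvalue $2\cos(\pi/5)\sqrt{2m}>\frac94\sqrt m$.

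Place the graphs $\Gamma_{m_j}$, $m_j=4^j$, $j\ge1$, in a row. Join consecutive ones by one edge between their layers $W_0$, such that these edges form a matching. Put $q=m_j+2-\deg\ge0$ on the $j$-th block. Then $\deg+q\to\infty$, so the spectrum of $\Delta+q$ is purely discrete.

Let $n$ be the number of vertices in the first $j-1$ blocks, so that $d_n=m_j+2$. Apply the min-max principle to the space spanned by all functions on these blocks and the above eigenvector of the $j$-th block. The adjacency operator of the matching has norm $1$, so for large $j$
\[
\lm_n(\Delta+q)\le\max\Big\{2(m_{j-1}+2),\ d_n-\tfrac94\sqrt{m_j}\Big\}+1=d_n-\tfrac94\sqrt{d_n-2}+1.
\]
This rules out a lower bound of the form $d_n-2\sqrt{d_n}-o(\sqrt{d_n})$.
\end{eg}

\begin{rem}
Without the degree condition, the estimate holds with a larger constant. By a theorem of Gon\c{c}alves \cite{Go}, the edges of a finite simple planar graph split into three forests, one of which has maximum degree at most $4$. Apply \eqref{e:CS} with $k=2$ to the other two. The proof of Theorem~\ref{t:asymptotics} then gives $|\lm_n(\Delta+q)-d_n|\le2\sqrt{2d_n}+4$ for every planar graph and every $q\ge0$ with $\deg+q\to\infty$.
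\end{rem}

\begin{thebibliography}{KLPS}

\bibitem[BP1]{BP1} O.~Baues, N.~Peyerimhoff, \emph{Curvature and geometry of tessellating plane graphs}, Discrete Comput. Geom. 25 (2001), 141--159.

\bibitem[BP2]{BP2} O.~Baues, N.~Peyerimhoff, \emph{Geodesics in non-positively curved plane tessellations}, Adv. Geom. 6 (2006), 243--263.

\bibitem[BGK1]{BGK1} M.~Bonnefont, S.~Gol\'enia, M.~Keller, \emph{Eigenvalue asymptotics for Schr\"odinger operators on sparse graphs}, Ann. Inst. Fourier 65 (2015), 1969--1998.

\bibitem[BGK2]{BGK2} M.~Bonnefont, S.~Gol\'enia, M.~Keller, \emph{Eigenvalue asymptotics and unique continuation of eigenfunctions on planar graphs}, Ann. Inst. Fourier 75 (2025), 1753--1795; arXiv:2104.03582.

\bibitem[DM]{DM} Z.~Dvo\v{r}\'ak, B.~Mohar, \emph{Spectral radius of finite and infinite planar graphs and of graphs of bounded genus}, J. Combin. Theory Ser. B 100 (2010), 729--739; arXiv:0907.1591.

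\bibitem[G]{G} S.~Gol\'enia, \emph{Hardy inequality and asymptotic eigenvalue distribution for discrete Laplacians}, J. Funct. Anal. 266 (2014), 2662--2688.

\bibitem[Go]{Go} D.~Gon\c{c}alves, \emph{Covering planar graphs with forests, one having bounded maximum degree}, J. Combin. Theory Ser. B 99 (2009), 314--322.

\bibitem[H]{H} T.~P.~Hayes, \emph{A simple condition implying rapid mixing of single-site dynamics on spin systems}, Proceedings of FOCS 2006.

\bibitem[K1]{K1} M.~Keller, \emph{The essential spectrum of the Laplacian on rapidly branching tessellations}, Math. Ann. 346 (2010), 51--66.

\bibitem[K2]{K2} M.~Keller, \emph{Curvature, geometry and spectral properties of planar graphs}, Discrete Comput. Geom. 46 (2011), 500--525.

\bibitem[KLPS]{KLPS} S.~Klassert, D.~Lenz, N.~Peyerimhoff, P.~Stollmann, \emph{Elliptic operators on planar graphs: unique continuation for eigenfunctions and nonpositive curvature}, Proc. Amer. Math. Soc. 134 (2006), 1549--1559.

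\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[Z]{Z} A.~\.Zuk, \emph{On the norms of the random walks on planar graphs}, Ann. Inst. Fourier 47 (1997), 1463--1490.

\end{thebibliography}

\end{document}
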